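\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir}

\newcommand{\wand}{\mathrel{-\!\!\ast}}
\newcommand{\later}{\mathop{\triangleright}}
\newcommand{\upd}{\mathop{{\mid}\!{\Rrightarrow}}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\kw}[1]{\text{\upshape\ttfamily #1}}
\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\TW}{\lo{twp}\;}
\newcommand{\TWp}{\lo{twp}'\;}
\newcommand{\twp}[4]{\lo{twp}\;#1\;\langle #2\rangle\,\{#3\}\,\{#4\}}
\newcommand{\out}{\lo{out}}
\newcommand{\Dv}{\lo{div}}
\newcommand{\Stk}{\lo{stuck}}
\newcommand{\act}[2]{\S(#1)[#2]}
\newcommand{\rpt}{\lo{report}}
\newcommand{\nxt}{\lo{next}}
\newcommand{\main}{\mathit{main}}
\newcommand{\TRUE}{\lo{True}}
\newcommand{\FALSE}{\lo{False}}
\newcommand{\frag}{{\circ}}
\newcommand{\auth}{{\bullet}}
\newcommand{\Ficus}{\textsc{Ficus}}
\newcommand{\Live}{\textsc{LiveFicus}}
\newcommand{\Lang}{\textsf{FicusLang}}

\begin{document}

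\title{Complete Program Logics for Liveness through Effect Handlers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One way to build a program logic is to implement each effect as a handler and obtain its proof rules by verifying that handler.
The \Ficus{} logic of Zhang, Gregersen, and Tassarotti treats concurrency in this way, but its adequacy theorem gives only partial correctness.
The obstacle to liveness is that a handler cannot interrupt a thread that computes without raising effects.

We show that a logic does not need such interrupts.
We define a total variant of \Ficus{}, verify a scheduler in it, and obtain thread-local rules that are sound and relatively complete for \emph{every} linear-time property under fair, fully preemptive scheduling.
This includes fair termination of higher-order programs that fork threads, wait in loops, and install their own handlers.

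We also study what a handler can model without the logic's help.
An ordinary scheduler captures fair termination of all threads exactly.
In contrast, no handler captures fair termination of the main thread, whatever first-order oracles and fairness conditions it is given.
\end{abstract}

\keywords{Iris, Effect handlers, Liveness, Fairness, Completeness}

\maketitle

\section{Introduction}

A program logic is usually proved sound for one language, and adding an effect means revisiting that proof.
Zhang, Gregersen, and Tassarotti~\cite{ficus} avoid this by using effect handlers.
Their logic \Ficus{}, which builds on Hazel~\cite{hazel} and Iris~\cite{iris}, reasons about a small stateless calculus.
State and concurrency are programs in that calculus, and their proof rules come from verifying those programs.
Everything rests on an adequacy theorem: a verified program does not get stuck, and any value it returns satisfies its postcondition.
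The theorem does not say that the program ever makes progress.

Zhang et al.\ leave total correctness open and identify concurrency as the difficulty.
A scheduler written as a handler regains control only when a thread raises an effect or returns.
This is harmless for safety.
However, a thread that loops without raising effects stops the whole handler, whereas a fair preemptive scheduler would keep running the other threads.
They therefore expect that reasoning about termination requires extending the logic with asynchronous interrupts.

In this paper, we obtain liveness without interrupts, in a logic we call \Live{}.
The key idea is to treat silent divergence as a last action of a thread.
A thread's specification has a \emph{divergence condition}, which says what the thread owes to the others if it never raises another effect.
The scheduler may set a thread aside, and its proof may then assume that the thread can diverge.
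Fairness is an assumption on the history of events.
Our main result (Theorem~\ref{thm:main}) replaces the implication in the adequacy theorem of \Ficus{} by an equivalence, and partial correctness by an arbitrary property:
\begin{quote}
For every concurrent program and every set $L$ of finite or infinite event sequences, the program is safe and all its fair, fully preemptive runs produce sequences in $L$ if and only if the corresponding \Live{} judgments are derivable.
\end{quote}
There is no regularity or definability condition on $L$, and no bound on threads or non-determinism.
Iris-based logics are known to be complete for partial correctness and for termination under all schedulers~\cite{hostert}, and sound for liveness under fair schedulers~\cite{trillium,lilo,lawyer}.
To our knowledge, none has been shown complete for fair liveness.

\paragraph{Contributions}
\begin{itemize}
\item We give a total weakest precondition for effect handlers, with an adequacy theorem that is an equivalence and allows effects to reach an arbitrary environment (\S\ref{sec:core}).
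\item We verify a scheduler in this logic, for any outer protocol and any shared world (\S\ref{sec:conc}).
\item We prove the resulting rules sound and complete for fair preemption. A step-indexed variant, which keeps L\"ob induction, is complete for finitely branching programs but not for all programs (\S\ref{sec:live}). We illustrate the rules on a waiting loop (\S\ref{sec:case}).
\item We show that an ordinary handler is exact for fair termination of all threads, and that no handler is exact for fair termination of the main thread (\S\ref{sec:limits}).
\end{itemize}
Our proofs are on paper and have not been mechanized.
Completeness is relative to the meta-logic, which is classical and has choice.

\section{Total Correctness by Effect Handlers}\label{sec:core}

\subsection{Background: \Lang{} and Iris}

\Lang{}~\cite{ficus} is a call-by-value lambda calculus with shallow handlers.
We write $K$ for evaluation contexts, and $N$ for \emph{neutral} ones, in which no \kw{try} surrounds the hole.
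The expression $\kw{do}\ v$ reduces to the \emph{active effect} $\act{[\,]}{v}$, and $N[\act{N'}{v}]$ reduces to $\act{N[N']}{v}$.
An expression is \emph{terminal} if it is a value or an active effect.
For terminal $u$, the expression
\[\kw{try}\ u\ \kw{with}\ v_1\ k\Rightarrow e_1\mid\kw{ret}\ v_2\Rightarrow e_2\]
reduces to $e_2[v/v_2]$ if $u$ is a value $v$, and to $e_1[v,\kw{cont}\ N/v_1,k]$ if $u=\act Nv$.
Also, $(\kw{cont}\ N)\ w\to N[w]$.
The only non-deterministic primitive is \kw{pick}, which returns either boolean, and no primitive inspects the body of a function.
We treat the ghost primitive \kw{observe} as an ordinary effect, as in \cite[Appendix~A]{ficus}.

We call reduction steps \emph{silent}.
The set $\out(e)$ of \emph{outcomes} of $e$ contains every terminal expression that $e$ reduces to.
It also contains $\Stk$ if $e$ can reach an irreducible non-terminal expression, and $\Dv$ if $e$ has an infinite reduction.
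This set is never empty.
While $e$ is not terminal, the steps of $K[e]$ are exactly those of $e$, so
\begin{equation}\label{eq:out}
\out(K[e])=\big(\out(e)\cap\{\Stk,\Dv\}\big)\ \cup\bigcup_{u\in\out(e)\text{ terminal}}\out(K[u]).
\end{equation}

We work in the Iris base logic~\cite{iris}, with update modality $\upd$ and later modality $\later$, and embed meta-level propositions silently.
Besides the usual rules, including L\"ob induction, we use three facts.
\begin{enumerate}
\item A monotone operator $F$ on predicates has a least fixed point $\mu F$. If $F(X\land\mu F)(x)\vdash X(x)$ for all $x$, then $\mu F(x)\vdash X(x)$ for all $x$.
\item Iris is sound: $(\upd\later)^n\FALSE$ is not derivable for any $n$.
\item Authoritative ghost state can be allocated. For ghost variables, $\auth q\ast\frag q'$ implies $q=q'$ and can be updated to $\auth q''\ast\frag q''$. For bags, $\auth M\ast\frag M_1$ implies $M_1\subseteq M$ and can be updated to $\auth(M-M_1+M_2)\ast\frag M_2$. We omit ghost names.
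\end{enumerate}

A \emph{protocol} $\Psi(v,\Phi)$ is the precondition for raising the effect $v$ with postcondition $\Phi$.
As in \Ficus{}, all protocols are \emph{monotonic}: $(\forall w.\,\Phi(w)\wand\Phi'(w))\ast\Psi(v,\Phi)\vdash\Psi(v,\Phi')$.
We write $\Psi\oplus\Psi'$ for pointwise disjunction, $\Psi\sqsubseteq\Psi'$ for pointwise entailment, and $\bot$ for the protocol that is always false.

\subsection{Core \Live{} Logic}

Fix a protocol $\Psi$, a postcondition $\Phi$, and a proposition $D$, the divergence condition.
Define
\[
F(X)(e)\eqdef\forall o\in\out(e).\ \upd
\begin{cases}
\Phi(v)&\text{if $o$ is a value $v$,}\\
\Psi(v,\lambda w.\,X(N[w]))&\text{if }o=\act Nv,\\
D&\text{if }o=\Dv,\\
\FALSE&\text{if }o=\Stk.
\end{cases}
\]
The operator $F$ is monotone because $\Psi$ is monotonic.
The \emph{total weakest precondition} is
\[\twp e\Psi\Phi D\eqdef\mu F(e).\]
We abbreviate it to $\TW e$, and write $\TWp e$ for the version with parameters $\Psi',\Phi',D'$.
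It depends on $e$ only through $\out(e)$.
Figure~\ref{fig:rules} lists its rules.

\begin{figure}
\begin{mathpar}
\inferrule[Twp-Value]{\Phi(v)}{\TW v}\and
\inferrule[Twp-Do]{\Psi(v,\Phi)}{\TW(\kw{do}\ v)}\and
\inferrule[Twp-Upd]{\upd\TW e}{\TW e}\and
\inferrule[Twp-Step]{\exists e'.\,e\to e'\\\forall e'.\,e\to e'\wand\TW e'}{\TW e}\and
\inferrule[Twp-Mono]{\TW e\\\Psi\sqsubseteq\Psi'\\(\forall v.\,\Phi(v)\wand\upd\Phi'(v))\land(D\wand\upd D')}{\TWp e}\and
\inferrule[Twp-Bind]{\twp e\Psi{v.\,\TW N[v]}D}{\TW N[e]}\and
\inferrule[Twp-Cut]{\forall o\in\out(e).\,\upd\kappa_K(o)}{\TW K[e]}\and
\inferrule[Twp-Try]{F(X)(e)\\
{\begin{array}{@{}l@{}}
(\forall v.\,\Phi(v)\wand\TWp e_2[v/v_2])\land(D\wand D')\land{}\\
(\forall v,N.\,\Psi(v,\lambda w.\,X(N[w]))\wand\TWp e_1[v,\kw{cont}\ N/v_1,k])
\end{array}}}
{\TWp(\kw{try}\ e\ \kw{with}\ v_1\ k\Rightarrow e_1\mid\kw{ret}\ v_2\Rightarrow e_2)}
\end{mathpar}
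\caption{Rules for $\lo{twp}$. The separating conjunction of the premises entails the conclusion. In \textsc{Twp-Cut}, $\kappa_K(\Stk)\eqdef\FALSE$, $\kappa_K(\Dv)\eqdef D$, and $\kappa_K(u)\eqdef\TW K[u]$ for terminal $u$.}\label{fig:rules}
\end{figure}

\begin{lemma}
The rules in Figure~\ref{fig:rules} hold.
\end{lemma}
\begin{proof}
\textsc{Twp-Value} and \textsc{Twp-Upd} follow by unfolding the fixed point.
So does \textsc{Twp-Do}, using \textsc{Twp-Value} under $\Psi$.
\textsc{Twp-Step} holds because each outcome of a reducible expression is an outcome of one of its reducts.
\textsc{Twp-Cut} follows from \eqref{eq:out}.
For \textsc{Twp-Try}, apply \textsc{Twp-Cut} to the \kw{try} context and take one step in each terminal case.

For \textsc{Twp-Mono}, let $R$ be the last premise and use induction with $X(e)\eqdef R\wand\TWp e$.
In the effect case, monotonicity carries $R$ under $\Psi$.
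For \textsc{Twp-Bind}, use induction with $X(e)\eqdef\TW N[e]$ and apply \textsc{Twp-Cut}.
In the case $o=\act{N'}v$ we have $\Psi(v,\lambda w.\,\TW N[N'[w]])$.
This gives $\TW N[o]$, since the only outcome of $N[o]$ is $\act{N[N']}v$.
\end{proof}

The frame rule is an instance of \textsc{Twp-Mono}.
The version with initial and final worlds $W_1,W_2$ used in \Ficus{} can be defined as $W_1\wand\twp e\Psi{v.\,W_2\ast\Phi(v)}D$.

\paragraph{Installing Handlers}
With $X=\lo{twp}$, \textsc{Twp-Try} is the handler rule of Hazel and \Ficus{}.
Allowing any $X$ lets us verify recursive handlers by induction on the client's proof, where \Ficus{} uses L\"ob induction.

For example, the state handler $\kw{st}\ k\ a\ \sigma$ runs $k\ a$ under a \kw{try}.
Given a continuation $k'$, it proceeds as $\kw{st}\ k'\ \sigma\ \sigma$ on a read, as $\kw{st}\ k'\ ()\ y$ on a write of $y$, and as $\kw{st}\ k'\ (\kw{do}\ v)\ \sigma$ on any other tagged effect $v$.
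The protocol $\lo{STATE}$ lets the owner of $\frag\sigma$ read or replace $\sigma$.
If $\Psi$ admits only effects with other tags, then
\[\auth\sigma\ast\twp{(k\ a)}{\Psi\oplus\lo{STATE}}\Phi D\vdash\twp{(\kw{st}\ k\ a\ \sigma)}\Psi\Phi D.\]
To see this, use induction with
$X(e)\eqdef\forall k,a,\sigma.\ \out(k\ a)=\out(e)\wand\auth\sigma\wand\TW(\kw{st}\ k\ a\ \sigma)$
and apply \textsc{Twp-Try}.
A read uses agreement of the ghost variable, a write updates it, and other effects use \textsc{Twp-Bind} and \textsc{Twp-Do}.
In each case $X$ covers the recursive call.

\subsection{Adequacy}

Liveness concerns programs that keep interacting with their surroundings, so we let effects escape to the top level.
An \emph{environment} consists of a set of states $q$, a predicate saying which requests $v$ are \emph{legal} in $q$, a relation $q\xrightarrow{v/w}q'$ giving the responses $w$, and a set of requests called \emph{ticks}.
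An \emph{execution} of $(e,q)$ consists of silent steps and \emph{interactions}.
An interaction goes from $(\act Nv,q)$ to $(N[w],q')$, where $v$ is legal in $q$ and $q\xrightarrow{v/w}q'$.

An execution \emph{fails} if it reaches a stuck expression or an illegal request.
It \emph{spins} if it ends with infinitely many silent steps.
A legal request with no response is not a failure; this is how an environment expresses an assumption.

Given an interpretation $I$ of states as Iris propositions, define the monotonic protocol
\[
\lo{ENV}_I(v,\Phi)\eqdef\forall q.\,I(q)\wand\upd\Big(\text{$v$ legal in $q$}\ast\forall w,q'.\ q\xrightarrow{v/w}q'\wand\later\nolimits^{\ell(v)}\upd\big(I(q')\ast\Phi(w)\big)\Big),
\]
where $\ell(v)$ is $1$ for ticks and $0$ otherwise.
Although $\lo{twp}$ is a least fixed point, the later in this protocol makes L\"ob induction available for loops that tick.

\begin{theorem}[Adequacy and Completeness, Core \Live]\label{thm:core}
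Let $\varphi$ be a meta-level predicate and $\delta\in\{\TRUE,\FALSE\}$.
Then $\ \vdash\upd\exists I.\ I(q_0)\ast\twp{e_0}{\lo{ENV}_I}\varphi\delta\ $ if and only if
\begin{enumerate}
\item[(a)] no execution of $(e_0,q_0)$ fails or returns a value violating $\varphi$;
\item[(b)] if $\delta=\FALSE$, no execution spins; and
\item[(c)] every execution with infinitely many interactions has infinitely many ticks.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Soundness.}
Suppose an execution violates one of the conditions.
It then has finitely many ticks.
Let $(e_i,q_i)$ be its configuration just after the $i$th interaction, let $o_i\in\out(e_i)$ be the outcome it takes from there, and let $n_i$ be the number of ticks still to come.
Put $B_n\eqdef(\upd\later)^n\upd\FALSE$, and note that $\upd B_n\vdash B_n$.
For any $I$, we show $\TW e\vdash X(e)$ by induction, where
\[X(e)\eqdef\forall i.\ e=e_i\wand I(q_i)\wand B_{n_i}.\]
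Assume $F(X)(e_i)\ast I(q_i)$ and instantiate $F$ with $o_i$.
If no further interaction occurs, then $o_i$ is $\Stk$, an illegal request, a value violating $\varphi$, or $\Dv$ with $\delta=\FALSE$.
Each case yields $\upd\FALSE$.
Otherwise $o_i=\act Nv$ and $e_{i+1}=N[w]$, and the protocol yields
\[\upd\later\nolimits^{\ell(v)}\upd\big(I(q_{i+1})\ast X(e_{i+1})\big).\]
This entails $B_{n_i}$ because $n_i=n_{i+1}+\ell(v)$.
Hence $B_{n_0}$ is derivable, contradicting the soundness of Iris.

\emph{Completeness.}
Allocate a ghost variable with value $q_0$ and let $I(q)\eqdef\auth q$.
Write $(e,q)\succ(e',q')$ if the second configuration is reached from the first by silent steps and one interaction that is not a tick.
By (c), $\succ$ is well-founded on reachable configurations.
We prove $\frag q\wand\TW e$ for all reachable $(e,q)$, by L\"ob induction and then induction on $\succ$.

Unfold $\lo{twp}$.
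Values, $\Stk$, and $\Dv$ are covered by (a) and (b).
For an effect, agreement shows that the environment is in state $q$, and the request is legal by (a).
After a response, update the ghost variable.
If the request is a tick, use the L\"ob hypothesis under the later.
Otherwise use the hypothesis for $\succ$.
\end{proof}

Take an environment with no legal requests.
With $\delta=\TRUE$, the conditions are the conclusion of the core adequacy theorem of \Ficus{}, so every closed program verified by that theorem also has a proof here.
With $\delta=\FALSE$, they are total correctness.

\section{Concurrency and Fair Preemption}\label{sec:conc}

\subsection{The Preemptive Semantics}

Fix an environment $E$, with initial state $q_0$, for the effects that threads share, such as a heap or a network.
We assume that each legal request to $E$ has a response; an operation that would block can return a failure value and be retried.
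As in \Ficus{}, effects raised by threads are pairs of a tag and a value, and $(\kw{fork},f)$ starts a thread that runs $f\ ()$.

A \emph{thread} $x=(t,e)$ has an identifier and an expression, and a \emph{pool} $P$ is a finite bag of threads.
An outcome $o$ of $e$ determines a \emph{report}, which is a tagged value, and the threads that replace $x$ after a response $w$:
\[
\begin{array}{lll}
o&\rpt(t,o)&\nxt(t,o,w)\\\hline
\text{a value }v&\kw{exit}(t,v)&\varnothing\\
\Dv&\kw{idle}(t)&\varnothing\\
\act N{(\kw{fork},f)}&\kw{spawn}(t)&\{(t,N[()]),\,(w,f\ ())\}\\
\act Nv\text{, for any other tagged }v&\kw{op}(t,v)&\{(t,N[w])\}
\end{array}
\]
The remaining outcomes, $\Stk$ and untagged effects, are \emph{bad}.
A report is legal in $q$ unless it is $\kw{op}(t,v)$ with $v$ illegal in $q$.

An \emph{event} of thread $t$ is a report of $t$ paired with a response.
A thread is \emph{live} after a sequence of events if it is thread $0$ or has been spawned, and it has no \kw{exit} or \kw{idle} event.
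A \emph{history} is a finite or infinite sequence of events, each belonging to a thread that is live at that point.
It is \emph{fair} if, whenever a thread is live, it has a later event.
In particular, a finite fair history ends with no live threads.
We write $\lo{erase}(h)$ for $h$ without its \kw{idle} events.

Responses are given by a relation $(q,h)\xrightarrow{r/w}(q',h\cdot(r,w))$.
For $r=\kw{op}(t,v)$ it requires $q\xrightarrow{v/w}q'$ in $E$.
For other reports $q'=q$, and $w$ is the next unused identifier for \kw{spawn} and $()$ for \kw{exit} and \kw{idle}.

We define two machines on configurations $(P,q,h)$.
Both start from $(\{(0,\main\ ())\},q_0,\epsilon)$.
\begin{itemize}
\item The \emph{coarse machine} selects $x=(t,e)\in P$ and an outcome $o\in\out(e)$ that is not bad and whose report $r$ is legal.
For any $(q,h)\xrightarrow{r/w}(q',h')$, it moves to $(P-x+\nxt(t,o,w),q',h')$.
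A configuration fails if some thread has a bad outcome or an outcome with an illegal report.
A run is fair if its history is.
\item The \emph{preemptive machine} selects $x=(t,e)\in P$ and either performs one silent step of $e$ or, if $e$ is terminal, performs the coarse step with $o=e$.
A configuration fails if some thread is stuck, or is terminal with a bad outcome or an illegal report.
A run is fair if, whenever a thread is in the pool, it takes a later step.
\end{itemize}
The preemptive machine is our reference semantics.
It may switch threads after every reduction, and it never produces \kw{idle} events.
The program $\main$ is \emph{safe} if this machine cannot reach a failing configuration.
Its \emph{fair behaviors} are the histories of the fair runs of this machine.

\begin{lemma}[Reordering]\label{lem:reorder}
\leavevmode
\begin{enumerate}
\item The program is safe if and only if the coarse machine cannot reach a failing configuration.
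\item Fair runs of either machine can be translated into fair runs of the other with the same history up to $\lo{erase}$. The preemptive run is finite exactly when the coarse run is finite and has no \kw{idle} event.
\item If the program is safe, every finite coarse run extends to a fair one.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a preemptive run, cut the steps of each thread into segments, each consisting of silent steps and then one non-silent step.
A thread may also have a last segment containing only silent steps.
A silent step reads and changes only the expression of its own thread.
So performing each complete segment at the position of its final step gives a coarse run with the same states and history.

If the preemptive run ends in a failing configuration, the offending thread's last segment exhibits an outcome that makes the coarse configuration fail.
If the preemptive run is fair, each last silent segment is infinite, and we insert an \kw{idle} step at the position where it begins.
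Then every thread exits, idles, or has infinitely many events, so the coarse run is fair.

Conversely, expand each coarse step other than \kw{idle} into a reduction to its outcome, followed by the non-silent step.
A failing coarse configuration gives a failing preemptive one once the offending thread is reduced to its outcome.
For a fair coarse run, fix an infinite reduction for each thread that idles.
After each expanded step, give one step to each of the finitely many threads that have idled so far.
If the coarse run ends, continue with those threads in rotation.
The result is fair.
Both translations have the stated finiteness property.

For (3), serve threads from a first-in, first-out queue.
Each thread has an outcome, which by (1) is not bad and has a legal report, and every legal report has a response.
\end{proof}

\subsection{A Handler for Concurrency}

\begin{figure}
\[
\begin{array}{l}
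\kw{run}\eqdef\lambda\main.\ \kw{go}\ \{(0,\main,())\}\qquad\text{where}\\
\kw{go}\eqdef\kw{rec}\ \kw{go}\ p.\ \kw{if}\ p=\varnothing\ \kw{then}\ ()\ \kw{else}\\
\quad\kw{let}\ ((t,k_0,a),p):=\kw{choose}\ p\ \kw{in}\\
\quad\kw{if}\ \mathit{coin}\ \kw{then}\ (\kw{do}\ \kw{assume}(k_0,a);\ \kw{do}\ \kw{idle}(t);\ \kw{go}\ p)\\
\quad\kw{else}\ \kw{try}\ k_0\ a\ \kw{with}\\
\qquad\phantom{\mid{}}v\ k\Rightarrow\kw{match}\ v\ \kw{with}\\
\qquad\qquad\phantom{\mid{}}(\kw{fork},f)\Rightarrow\kw{let}\ c:=\kw{do}\ \kw{spawn}(t)\ \kw{in}\ \kw{go}\ (p+\{(t,k,()),(c,f,())\})\\
\qquad\qquad\mid(\mathit{tag},y)\Rightarrow\kw{let}\ w:=\kw{do}\ \kw{op}(t,v)\ \kw{in}\ \kw{go}\ (p+\{(t,k,w)\})\\
\qquad\mid\kw{ret}\ v\Rightarrow\kw{do}\ \kw{exit}(t,v);\ \kw{go}\ p
\end{array}
\]
\caption{The schedulers $\kw{run}_{\lo{plain}}$, with $\mathit{coin}=\kw{false}$, and $\kw{run}_{\lo{park}}$, with $\mathit{coin}=\kw{pick}$.}\label{fig:sched}
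\end{figure}

Figure~\ref{fig:sched} adapts the scheduler of \Ficus{}.
The function \kw{choose} removes an arbitrary element from a bag in one terminating pass.
The handler reports each event to its surroundings, and it discards finished threads, which \Ficus{} puts back in the pool.
The variant $\kw{run}_{\lo{park}}$ may also \emph{park} a thread, after raising an effect with the protocol
\[\lo{ASSUME}(v,\Phi)\eqdef\exists k,a.\ v=\kw{assume}(k,a)\ast\big(\Dv\in\out(k\ a)\wand\Phi(())\big).\]
This effect cannot be implemented in the language.
We use it only to prove soundness, and it appears in neither client programs nor the reference semantics.

A bag $p$ \emph{represents} a pool $P$ if its triples $(t,k,a)$ can be matched with the threads $(t,e)$ of $P$ so that $\out(k\ a)=\out(e)$.
The next lemma follows by inspecting the code and using \eqref{eq:out}.

\begin{lemma}[Rounds]\label{lem:round}
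Let $p$ represent $P\neq\varnothing$.
Then $\kw{go}\ p$ selects any $x=(t,e)\in P$, with triple $(t,k,a)$, and may do either of the following.
\begin{enumerate}
\item In $\kw{run}_{\lo{park}}$ only, it raises $\kw{assume}(k,a)$ and $\kw{idle}(t)$, and continues with a bag representing $P-x$.
\item It reduces $k\ a$ to any $o\in\out(e)$. It spins if $o=\Dv$ and gets stuck if $o$ is bad. Otherwise it raises $\rpt(t,o)$ and, on response $w$, continues with a bag representing $P-x+\nxt(t,o,w)$.
\end{enumerate}
\end{lemma}

\subsection{Protocol for the Concurrency Handler}

Fix any outer protocol $\Psi$ and any proposition $W$, the shared world.
For a thread $x=(t,e)$ and a predicate $Y$ on pools, define
\begin{align*}
\lo{Step}_x(Y)&\eqdef W\wand\forall o\in\out(e).\ \upd\Big(o\text{ not bad}\ast\Psi\big(\rpt(t,o),\lambda w.\,\upd(W\ast Y(\nxt(t,o,w)))\big)\Big),\\
T&\eqdef\mu X.\,\lambda x.\ \lo{Step}_x\big(\lambda P.\ \textstyle\mathop{\ast}_{y\in P}X(y)\big).
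\end{align*}
Because $\Psi$ is monotonic, we have
\begin{equation}\label{eq:stepmono}
(\forall P.\,Y(P)\wand Y'(P))\ast\lo{Step}_x(Y)\vdash\lo{Step}_x(Y').
\end{equation}
The protocol for thread $t$ is false on untagged values and otherwise given by
\begin{align*}
\lo{CONC}_t((\kw{fork},f),\Phi)&\eqdef\Psi\big(\kw{spawn}(t),\lambda c.\,\upd(W\ast T(c,f\ ())\ast(W\wand\Phi(())))\big),\\
\lo{CONC}_t(v,\Phi)&\eqdef\Psi\big(\kw{op}(t,v),\lambda w.\,\upd(W\ast(W\wand\Phi(w)))\big)\quad\text{for other tagged $v$.}
\end{align*}
With $\lo{End}(r)\eqdef\Psi(r,\lambda\_.\,\upd W)$, the specification of a thread is
\[\lo{thread}(t,e)\eqdef W\wand\twp e{\lo{CONC}_t}{v.\,\lo{End}(\kw{exit}(t,v))}{\lo{End}(\kw{idle}(t))}.\]
As in \Ficus{}, a thread holds $W$ between effects, so it can keep shared invariants open across silent steps.
The divergence condition requires it to give $W$ back if it never raises another effect.
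Threads are verified with the rules of Figure~\ref{fig:rules}.
By the next lemma, \textsc{Twp-Do} for \kw{fork} is the usual fork rule: the parent supplies a specification for the child.

\begin{lemma}\label{lem:thread}
$T(x)\dashv\vdash\lo{thread}(x)$.
\end{lemma}
\begin{proof}
From left to right, use induction on $T$.
We have $\lo{Step}_x$ with both $\lo{thread}(y)$ and $T(y)$ available for each successor $y$.
Unfold $\lo{twp}$ once.
For a continuation $y=(t,N[w])$, the assertion $\lo{thread}(y)$ is the wand $W\wand\TW N[w]$ that $\lo{CONC}_t$ requires.
For a child, use $T(y)$.
Values and $\Dv$ give the two $\lo{End}$ conditions.

From right to left, let $X(e)$ be the right-hand side of the outer wand in the unfolding of $T(t,e)$, so that $T(t,e)\dashv\vdash W\wand X(e)$.
Then $\lo{CONC}_t(v,\lambda w.\,X(N[w]))$ is the clause of $X(e)$ for the outcome $\act Nv$, and the other clauses of $F(X)(e)$ and $X(e)$ agree as well.
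Hence $F(X)(e)\vdash X(e)$, and so $\TW e\vdash X(e)$.
\end{proof}

\begin{theorem}[Scheduler Rule]\label{thm:sched}
If $\lo{ASSUME}\sqsubseteq\Psi$, then
\[W\ast\lo{thread}(0,\main\ ())\vdash\twp{(\kw{run}_{\lo{park}}\ \main)}\Psi{\_.\,W}\TRUE.\]
If $\Psi$ is false on all \kw{idle} reports, then the same holds for $\kw{run}_{\lo{plain}}$ with divergence condition $\FALSE$, without the hypothesis on $\lo{ASSUME}$.
\end{theorem}
\begin{proof}
We merge the threads' inductive proofs as in the adequacy proof for Iris's total weakest precondition~\cite{twp}.
Let
\[H(Z)(P)\eqdef\forall x\in P.\ \lo{Step}_x(\lambda P'.\,Z(P-x+P')),\qquad\lo{Pool}\eqdef\mu H.\]
Then $\lo{Pool}(\varnothing)$ holds trivially.

\emph{Step 1: $\lo{Pool}(P_1)\ast\lo{Pool}(P_2)\vdash\lo{Pool}(P_1+P_2)$.}
Define
\begin{align*}
X(P_1)&\eqdef\forall P_2.\ \lo{Pool}(P_2)\wand\lo{Pool}(P_1+P_2),\\
Y(P_2)&\eqdef\forall P_1.\ H(X)(P_1)\wand\lo{Pool}(P_1+P_2).
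\end{align*}
We first show $\lo{Pool}(P_2)\vdash Y(P_2)$ by induction.
Assume $H(Y\land\lo{Pool})(P_2)\ast H(X)(P_1)$, unfold $\lo{Pool}(P_1+P_2)$, and take $x\in P_1+P_2$.
If $x\in P_1$, the first assumption gives $\lo{Pool}(P_2)$ and the second gives $\lo{Step}_x(\lambda P'.\,X(P_1-x+P'))$.
If $x\in P_2$, the first gives $\lo{Step}_x(\lambda P'.\,Y(P_2-x+P'))$, and we keep $H(X)(P_1)$.
In both cases \eqref{eq:stepmono} yields $\lo{Step}_x(\lambda P'.\,\lo{Pool}(P_1+P_2-x+P'))$, as required.
The entailment just proved gives $H(X)(P_1)\vdash X(P_1)$.
So $\lo{Pool}(P_1)\vdash X(P_1)$ by a second induction.

\emph{Step 2: $T(x)\vdash\lo{Pool}(\{x\})$.}
By induction on $T$ we have $\lo{Step}_x(\lambda P'.\,\mathop{\ast}_{y\in P'}\lo{Pool}(\{y\}))$.
Step~1 turns this into $\lo{Step}_x(\lo{Pool})$, which is $H(\lo{Pool})(\{x\})$.

\emph{Step 3: $\lo{Pool}(P)\vdash W\wand\TW(\kw{go}\ p)$ for every $p$ representing $P$.}
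Here $\lo{twp}$ has the parameters in the statement.
Use induction on $\lo{Pool}$.
If $P$ is empty, return $W$.
Otherwise follow Lemma~\ref{lem:round}.
For the selected thread $x$, we have $W$ and $\lo{Step}_x$, with the induction hypothesis for every resulting pool.

If the handler parks $x$, then $\lo{ASSUME}$ tells us that $\Dv$ is an outcome of $x$.
Instantiating $\lo{Step}_x$ at $\Dv$ gives the precondition of $\kw{do}\ \kw{idle}(t)$, and afterwards $W$ and the induction hypothesis.

If the handler runs $x$, apply \textsc{Twp-Cut}.
Bad outcomes are excluded by $\lo{Step}_x$.
The outcome $\Dv$ is permitted for $\kw{run}_{\lo{park}}$, and is excluded for $\kw{run}_{\lo{plain}}$ by the hypothesis on $\Psi$.
For every other outcome, $\lo{Step}_x$ gives the precondition of the report, and afterwards $W$ and the induction hypothesis.

The theorem follows from Lemma~\ref{lem:thread} and Steps 2 and 3.
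\end{proof}

\section{Soundness and Completeness for Liveness}\label{sec:live}

\subsection{Assumptions and Guarantees}

Let $A$, the \emph{assumption}, be a nonempty prefix-closed set of finite histories.
Let $G$, the \emph{guarantee}, be any set of finite histories, and let $\ell\in\{0,1\}$.
The environment $E[A,G,\ell]$ has states $(q,h)$ and accepts two kinds of requests.
\begin{itemize}
\item A report $r$ has the transitions $(q,h)\xrightarrow{r/w}(q',h')$ of \S\ref{sec:conc} for which $h'\in A$.
It is legal if it is legal in $q$ and all these $h'$ lie in $G$.
Reports are ticks exactly when $\ell=1$.
\item The request $\kw{assume}(k,a)$ is always legal and never a tick.
If $\Dv\in\out(k\ a)$, it returns $()$ and leaves the state unchanged.
Otherwise it has no response.
\end{itemize}
Taking $\Psi=\lo{ENV}_I$ for this environment, we define the judgment
\[A\Vdash_\ell\main:G\qquad\text{to mean}\qquad\vdash\upd\exists I,W.\ I(q_0,\epsilon)\ast W\ast\lo{thread}(0,\main\ ()).\]
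At each event, a thread may thus assume that the new history is in $A$ and must show that it is in $G$.
In the \emph{inductive} mode, $\ell=0$, the protocol provides no laters.
In the \emph{guarded} mode, $\ell=1$, each event provides one, so threads can use L\"ob induction and impredicative invariants.

\begin{theorem}[Thread-Local Adequacy and Completeness]\label{thm:thread}
$A\Vdash_\ell\main:G$ if and only if
\begin{enumerate}
\item[(i)] no finite coarse run with history in $A$ ends in a failing configuration;
\item[(ii)] every nonempty history in $A$ produced by a coarse run lies in $G$; and
\item[(iii)] if $\ell=0$, no infinite coarse run has all finite prefixes of its history in $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Soundness.}
We have $\lo{ASSUME}\sqsubseteq\lo{ENV}_I$.
By Theorems~\ref{thm:sched} and~\ref{thm:core}, no execution of $\kw{run}_{\lo{park}}\ \main$ against $E[A,G,\ell]$ fails.
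If $\ell=0$, none has infinitely many interactions.

By Lemma~\ref{lem:round}, the handler can follow, step by step, any coarse run whose history stays in $A$.
It parks a thread for an \kw{idle} step and runs the thread otherwise.
Each report it raises is legal, since the execution cannot fail, and this gives (ii).
From a failing configuration the handler could get stuck or raise an illegal report, which gives (i).
Following an infinite run would take infinitely many interactions, which gives (iii).

\emph{Completeness.}
We mirror the pool in ghost state, as in~\cite{hostert}, and additionally record when each thread last moved.
Let $R$ be the set of reachable coarse configurations with history in $A$, and write $\Rightarrow$ for coarse steps within $R$.
Let $M$ range over bags of pairs $(x,C)$ of a thread and a configuration.
Take $W\eqdef\TRUE$ and
\begin{align*}
I(q,h)\eqdef\exists P,M.\ &\auth M\ast(P,q,h)\in R\ast\text{the first components of $M$ form $P$}\\
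&\ast\forall(y,C)\in M.\ C\Rightarrow^*(P,q,h).
\end{align*}
We claim that $\frag\{(x,C)\}\wand T(x)$ holds for every $C\in R$ and every thread $x$ in the pool of $C$.
If $\ell=1$, we use L\"ob induction.
If $\ell=0$, then $\Rightarrow^+$ has no infinite chain by (iii), and we use well-founded induction on $C$.

Let $x=(t,e)$, unfold $T(x)$, and take $o\in\out(e)$.
Since $C\in R$, (i) shows that $o$ is not bad.
To prove the protocol for $\rpt(t,o)$, we receive $I(q,h)$, with current configuration $C_1=(P,q,h)$.
Our fragment shows that $x\in P$ and $C\Rightarrow^*C_1$.
The report is legal in $E[A,G,\ell]$ by (i) and (ii).

Each response $w$ gives a step $C_1\Rightarrow C_2$.
Update $M$ by replacing $(x,C)$ with the pairs $(y,C_2)$ for $y\in\nxt(t,o,w)$.
This reestablishes $I$.
Each new fragment yields $T(y)$, by the L\"ob hypothesis under the later if $\ell=1$, and because $C\Rightarrow^+C_2$ if $\ell=0$.
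This proves the claim.

Finally, allocate $M$ with one pair, consisting of the initial thread and the initial configuration, and apply the claim and Lemma~\ref{lem:thread}.
\end{proof}

\subsection{Fair Termination and Linear-Time Properties}

Fairness is not a property of finite histories, but it is a union of such properties, as in the classical use of explicit schedulers~\cite{apt}.
For $b\colon\mathbb N\to\mathbb N$, let $\lo{Fair}_b$ contain the histories $\alpha_0\cdots\alpha_{m-1}$ that satisfy the following for every $n$ with $n+b(n)<m$:
each thread live after the first $n$ events has an event among $\alpha_n,\dots,\alpha_{n+b(n)}$.

This set is prefix-closed, and every finite history lies in some $\lo{Fair}_b$.
An infinite history is fair exactly when all its finite prefixes lie in a single $\lo{Fair}_b$, because only finitely many threads are live at each point.

Let $\lo{All}$ be the set of all finite histories, and $\lo{Open}$ the set of those that end with some live thread.
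Let $\lo{Good}_\varphi$ contain those whose last event is neither an \kw{idle} event nor $\kw{exit}(0,v)$ with $v$ violating $\varphi$.
Call a history \emph{maximal} if it is infinite or ends with no live thread.

\begin{definition}
Let $L$ be any set of event sequences.
A family $\mathcal A$ of assumptions \emph{captures the violations of $L$} if, for every maximal history $\tau$, the following are equivalent:
\begin{itemize}
\item all finite prefixes of $\tau$ lie in a single member of $\mathcal A$;
\item $\tau$ is fair and $\lo{erase}(\tau)\notin L$.
\end{itemize}
\end{definition}

Such a family always exists.
Take the set of finite prefixes of each fair $\tau$ with $\lo{erase}(\tau)\notin L$; this works because a maximal history has no proper extension.
Common properties have simpler families.
For ``some goal event occurs,'' take, for each $b$, the histories in $\lo{Fair}_b$ that contain no goal event.

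\begin{theorem}[Adequacy and Completeness, \Live]\label{thm:main}
For every program $\main$, under the preemptive semantics:
\begin{enumerate}
\item $\main$ is safe if and only if $\ \lo{All}\Vdash_1\main:\lo{All}$.
\item $\main$ is safe and every fair run is finite, with thread $0$ returning a value that satisfies $\varphi$, if and only if $\ \lo{Fair}_b\Vdash_0\main:\lo{Good}_\varphi$ for all $b$.
\item Let $\mathcal A$ capture the violations of $L$. Then $\main$ is safe and all its fair behaviors lie in $L$ if and only if $\ \lo{All}\Vdash_1\main:\lo{All}$ and $\ A\Vdash_0\main:\lo{Open}$ for all $A\in\mathcal A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:thread} and Lemma~\ref{lem:reorder}(1).

For (2), by Theorem~\ref{thm:thread} and the properties of $\lo{Fair}_b$, the judgments together say three things.
The coarse machine cannot fail; no coarse run has an \kw{idle} event or a result of thread $0$ violating $\varphi$; and no infinite coarse run is fair.
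By Lemma~\ref{lem:reorder}(1) and (3), this holds exactly when $\main$ is safe and every fair coarse run is finite and has no such event.
Lemma~\ref{lem:reorder}(2) translates this to the preemptive machine.

For (3), both sides imply safety by (1), so we may assume it.
Condition (i) of Theorem~\ref{thm:thread} then holds for every $A$.
Conditions (ii) and (iii), with $G=\lo{Open}$, say that no coarse run has a maximal history whose finite prefixes all lie in $A$.
Taken over all $A\in\mathcal A$, they say that no fair coarse run has a history $\tau$ with $\lo{erase}(\tau)\notin L$.
Apply Lemma~\ref{lem:reorder}(2).
\end{proof}

Since $L$ is arbitrary, it can include further fairness assumptions, such as eventual delivery of messages.

\subsection{Liveness with Step-Indexing}

The inductive mode provides no laters, so it can use Iris invariants only for timeless resources.
The guarded mode has no such restriction, and it too can establish liveness, in the manner of Trillium~\cite{trillium}.
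Say that $G$ \emph{certifies} $L$ if $\lo{erase}(\tau)\in L$ for every fair history $\tau$ whose nonempty finite prefixes all lie in $G$.

Call $\main$ \emph{finitely branching} if every thread reachable in the coarse machine has finitely many outcomes, and $E$ has finitely many successor states for each state, request, and response.
The condition on threads holds if they do not use \kw{pick}.
By K\"onig's lemma, it also holds if they cannot diverge silently.

\begin{theorem}[Guarded Mode]\label{thm:guarded}
If $\ \lo{All}\Vdash_1\main:G$ for some $G$ that certifies $L$, then $\main$ is safe and all its fair behaviors lie in $L$.
The converse holds if $\main$ is finitely branching, and fails in general.
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:thread} and Lemma~\ref{lem:reorder}.

For the converse, let $G$ be the set of histories of finite coarse runs.
The judgment holds by Theorem~\ref{thm:thread}.
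Let $\tau$ be fair, with all its nonempty finite prefixes in $G$.
The finite coarse runs whose history is a prefix of $\tau$ form a finitely branching tree that has a node for each finite prefix.
So some run has history $\tau$, by K\"onig's lemma if $\tau$ is infinite.
Hence $\lo{erase}(\tau)\in L$ by Lemma~\ref{lem:reorder}(2).

For the counterexample, let $v$ be a shared effect that is always legal and returns $()$.
Let $m_1$ choose a number $n$ by counting until \kw{pick} returns true, raise $v$ exactly $n$ times, and return $()$.
Let $m_2$ use \kw{pick} either to run $m_1$ or to raise $v$ forever.
Both are safe and have the same finite coarse histories.
By Theorem~\ref{thm:thread}, they satisfy the same guarded judgments.
But only $m_1$ satisfies the property that $v$ is raised finitely often.
\end{proof}

\section{Case Study: Busy Waiting}\label{sec:case}

Let $E$ be a boolean cell, initially false, and consider
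\[\main\eqdef\lambda\_.\ \kw{do}\ (\kw{fork},\lambda\_.\,\kw{do}\ (\kw{write},\kw{true}));\ \kw{wait}\ (),\]
where \kw{wait} reads the cell until it is true.
This program terminates only because scheduling is fair.
We prove $\lo{Fair}_b\Vdash_0\main:\lo{Good}_{\TRUE}$ for an arbitrary $b$.

Use the authoritative algebra of growing lists, in which a persistent fragment $\frag h_0$ says that $h_0$ is a prefix of the current history.
Let $W\eqdef\TRUE$.
Let $I(q,h)$ be $\auth h$ together with the following fact.
If $h$ contains a write, then $q$ is true.
Otherwise $h$ is empty, or it begins with $(\kw{spawn}(0),1)$ and contains only events of thread $0$.

The fork preserves this fact and gives the parent $\frag h_0$ for a nonempty $h_0$.
The child's write establishes the first case and gives the child a fragment containing a write.
With that fragment, its exit also preserves $I$.
Neither thread has $\Dv$ as an outcome, so the guarantee holds at every event.

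For the parent, we prove the specification of $\kw{wait}\ ()$ from $\frag h_0$, for nonempty $h_0$, by induction on $\max(0,\,1+b(1)-|h_0|)$.
Reads and the exit preserve $I$ because the history is nonempty.
If a read returns true, the thread exits.
If it returns false, then in the new history $h'$ thread $1$ has been live since the first event and has not moved.
The protocol lets us assume $h'\in\lo{Fair}_b$, so $|h_0|<|h'|\le1+b(1)$.
The induction hypothesis therefore applies to $\frag h'$.

By Theorem~\ref{thm:main}(2), the program terminates under every fair preemptive schedule.

\section{What Handlers Can Model by Themselves}\label{sec:limits}

We now ask whether the $\kw{assume}$ effect is necessary.
For termination of the whole pool, it is not.

\begin{theorem}[Termination of All Threads]\label{thm:plain}
The program $\main$ is safe and all its fair preemptive runs are finite if and only if no execution of $\kw{run}_{\lo{plain}}\ \main$ against $E[\lo{All},\lo{All},0]$ fails, spins, or has an infinite fair history.
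\end{theorem}
\begin{proof}
By Lemma~\ref{lem:round}, these executions follow exactly the coarse runs without \kw{idle} events, and may then fail or spin in the selected thread.
Some execution spins exactly when some coarse run has an \kw{idle} event, as one sees by considering the first such event.
So the right-hand side says that the coarse machine has no \kw{idle} events, no failures, and no infinite fair runs.
By Lemma~\ref{lem:reorder}, this is equivalent to the left-hand side.
\end{proof}

The situation changes if background threads are allowed to run forever.
Call an environment \emph{first-order} if its legal requests and its responses contain no functions or continuations.
Its transitions need not be computable.
The \emph{record} of an execution lists its steps, giving the result of each \kw{pick} and the request, response, and new state of each interaction.
For a finite execution, it also says whether the last expression is a value, a request, or stuck, and gives that value or request if it is first-order.

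In the next theorem, $V$ is the set of records that count as witnesses of non-termination.
It is arbitrary, so it can encode any fairness or acceptance condition.
We take $E$ to be the boolean cell of \S\ref{sec:case}.

\begin{theorem}[Termination of the Main Thread]\label{thm:no}
There are no program context $C$, first-order environment with an initial state, and set $V$ of records such that, for every $\main$, the following are equivalent:
\begin{enumerate}
\item in some fair preemptive run of $\main$, thread $0$ never exits;
\item some execution of $C[\main]$ has its record in $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose they exist.
Let $\omega\eqdef\kw{rec}\ f\ \_.\,f\ ()$ and $s\eqdef\lambda\_.\,\kw{do}\ (\kw{write},\kw{true})$, and put
\[m(x,y)\eqdef\lambda\_.\ \kw{do}\ (\kw{fork},x);\ \kw{do}\ (\kw{fork},y);\ \kw{wait}\ ().\]
Statement (1) holds for $m(\omega,\omega)$.
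It fails for $m(s,\omega)$ and for $m(\omega,s)$, since a fair run must perform the write.

Take an execution of $C[m(\omega,\omega)]$ whose record is in $V$.
Give the two occurrences of $\omega$ different colors, which are inherited by copies.
Once a colored function is applied, every later step applies that same function again.
So at least one color is never applied.

Replace all functions of that color by $s$ throughout the execution.
No silent step inspects the body of a function that is not applied, and no interaction contains a function.
The result is therefore an execution of $C[m(s,\omega)]$ or $C[m(\omega,s)]$ with the same record.
Thus (2) holds for a program for which (1) fails, a contradiction.
\end{proof}

So Zhang et al.\ are right that handlers alone cannot model fair preemption in general.
The $\kw{assume}$ effect avoids Theorem~\ref{thm:no} because its response depends on the code of a thread.
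A proof can use such a fact even though a program cannot test it.

\section{Related Work}

\subsection{Program Logics for Effect Handlers}

The closest work is \Ficus{}~\cite{ficus}.
We take from it the calculus, the shared world, the design of the scheduler and its protocol, and the method of deriving rules by verifying handlers.
Protocols and the handler rule originate in Hazel~\cite{hazel}.
These logics, and more recent ones such as Yarrow~\cite{yarrow}, address safety.
Zhang et al.\ justify their scheduler by showing that a yield is contextually equivalent to the unit value when only returned results are observed.
Lemma~\ref{lem:reorder} instead compares infinite runs with a preemptive machine directly.

Vistrup et al.~\cite{carte} build extensible logics from interaction trees and support total correctness.
Sekiyama and Unno~\cite{sekiyama} verify temporal properties of programs with delimited control using an effect system.
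We know of no completeness theorem for fair preemption in either setting.
Our divergence condition is similar in form to the crash conditions of Crash Hoare Logic~\cite{fscq}.

\subsection{Completeness and Liveness in Separation Logic}

Hostert et al.~\cite{hostert} give a general method for proving Iris-based logics complete, and our ghost pool follows their approach.
Iris's total weakest precondition~\cite{twp} is also a least fixed point.
It requires termination under every scheduler, which excludes the program of \S\ref{sec:case}.

TaDA Live~\cite{tada}, Trillium~\cite{trillium}, Lilo~\cite{lilo}, and Lawyer~\cite{lawyer} prove liveness under fair scheduling.
They offer abstractions for specifying blocking libraries, which we do not develop.
Theorem~\ref{thm:guarded} uses Trillium's idea of passing from finite to infinite traces under a finite-branching condition.
The underlying limitation of finite step-indices is analyzed by Spies et al.~\cite{transfinite}.

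\subsection{Fairness and Expressiveness}

Complete methods for fair termination of transition systems are classical~\cite{lps,apt}, as is the reduction of temporal properties to termination~\cite{vardi}.
Our assumptions $\lo{Fair}_b$ and families $\mathcal A$ adapt those ideas.
What is new here is their realization as thread-local separation logic rules, derived from a handler that cannot preempt.

Lemma~\ref{lem:reorder} is a reduction argument in the style of Lipton~\cite{lipton}, which Cohen and Lamport~\cite{cohen} extend to liveness.
The proof of Theorem~\ref{thm:no} is the sequentiality argument that shows parallel-or to be undefinable~\cite{plotkin}.
McAllester et al.~\cite{mcallester} prove related inexpressibility results for fair dataflow primitives.

\section{Conclusion}

We have strengthened the adequacy theorem of \Ficus{} from partial correctness to an equivalence that covers all linear-time properties under fair, fully preemptive scheduling.
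The concurrency rules still come from verifying a handler, and neither the calculus nor the logic has interrupts.
The one step beyond ordinary handlers is an assumption that a parked thread can diverge, and Theorem~\ref{thm:no} shows that an exact model needs some step of this kind.

Some limitations remain.
Silent steps no longer provide laters, and the step-indexed mode is complete for liveness only under a branching condition.
Completeness shows that a proof exists, but the proof it constructs uses a global invariant.
Finally, we have not treated the crash handlers, the distributed scheduler with atomic blocks, or the relational logic of \Ficus{}.

\begin{thebibliography}{99}

\bibitem{apt} K. R. Apt and E.-R. Olderog. Proof rules and transformations dealing with fairness. \emph{Science of Computer Programming} 3, 1983.

\bibitem{fscq} H. Chen, D. Ziegler, T. Chajed, A. Chlipala, M. F. Kaashoek, and N. Zeldovich. Using Crash Hoare Logic for certifying the FSCQ file system. SOSP 2015.

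\bibitem{cohen} E. Cohen and L. Lamport. Reduction in TLA. CONCUR 1998.

\bibitem{hazel} P. E. de Vilhena and F. Pottier. A separation logic for effect handlers. POPL 2021.

\bibitem{tada} E. D'Osualdo, J. Sutherland, A. Farzan, and P. Gardner. TaDA Live: Compositional reasoning for termination of fine-grained concurrent programs. \emph{ACM TOPLAS} 43(4), 2021.

\bibitem{hostert} J. Hostert, Z. Zhang, P. Liu, S. O. Gregersen, R. Jung, and J. Tassarotti. Completeness of Iris-based program logics. ICFP 2026.

\bibitem{iris} R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, and D. Dreyer. Iris from the ground up: A modular foundation for higher-order concurrent separation logic. \emph{Journal of Functional Programming} 28, 2018.

\bibitem{twp} R. Krebbers. Total weakest preconditions and their adequacy. Part of the Iris Rocq development, 2017.

\bibitem{lilo} D. Lee, J. Lee, T. Yoon, M. Cho, J. Kang, and C.-K. Hur. Lilo: A higher-order, relational concurrent separation logic for liveness. OOPSLA 2025.

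\bibitem{lps} D. Lehmann, A. Pnueli, and J. Stavi. Impartiality, justice and fairness: The ethics of concurrent termination. ICALP 1981.

\bibitem{lipton} R. J. Lipton. Reduction: A method of proving properties of parallel programs. \emph{Communications of the ACM} 18(12), 1975.

\bibitem{yarrow} A. A. Mathiasen, A. Timany, and L. Birkedal. Yarrow: Reconciling effect handlers and region-based memory management. arXiv:2607.15876, 2026.

\bibitem{mcallester} D. McAllester, P. Panangaden, and V. Shanbhogue. Nonexpressibility of fairness and signaling. \emph{Journal of Computer and System Sciences} 47, 1993.

\bibitem{lawyer} E. Namakonov, J. Fasse, B. Jacobs, L. Birkedal, and A. Timany. Lawyer: Modular obligations-based liveness reasoning in higher-order impredicative concurrent separation logic. OOPSLA 2026.

\bibitem{plotkin} G. D. Plotkin. LCF considered as a programming language. \emph{Theoretical Computer Science} 5, 1977.

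\bibitem{sekiyama} T. Sekiyama and H. Unno. Temporal verification with answer-effect modification. POPL 2023. arXiv:2207.10386.

\bibitem{transfinite} S. Spies, L. G\"aher, D. Gratzer, J. Tassarotti, R. Krebbers, D. Dreyer, and L. Birkedal. Transfinite Iris: Resolving an existential dilemma of step-indexed separation logic. PLDI 2021.

\bibitem{trillium} A. Timany, S. O. Gregersen, L. Stefanesco, J. K. Hinrichsen, L. Gondelman, A. Nieto, and L. Birkedal. Trillium: Higher-order concurrent and distributed separation logic for intensional refinement. POPL 2024.

\bibitem{vardi} M. Y. Vardi. Verification of concurrent programs: The automata-theoretic framework. \emph{Annals of Pure and Applied Logic} 51, 1991.

\bibitem{carte} M. Vistrup, M. Sammler, and R. Jung. Program logics \`a la carte. POPL 2025.

\bibitem{ficus} Z. Zhang, S. O. Gregersen, and J. Tassarotti. Building extensible program logics through effect handlers (extended version). arXiv:2607.12642, 2026.

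\end{thebibliography}

\end{document}
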